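\documentclass[prb,preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{Statistics of transmission in the fluctuation tails of one-dimensional disordered systems: a universal distribution and its crossover length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the distribution function of the transmission $T$ in the one-dimensional Anderson model and in a random superlattice. We consider the region of fluctuation states, where the ratio $\kappa=l_{loc}/l_s$ of the localization length to the length set by the integrated density of states is small. The core of the distribution obeys the central limit theorem uniformly as $\kappa\to0$, with no crossover when the length $L$ of the system passes $l_s$. The high-transmission part, which determines the moments of $T$, follows an explicit model-independent law. In particular, $\av{T}\propto e^{-\beta L}I_1(L/\ell)/(L/\ell)$. The crossover length is $\ell=l_{loc}\kappa^{-1/2+o(1)}$, which to logarithmic accuracy is the geometric mean of $l_{loc}$ and $l_s$. These results are proved at fixed disorder near the genuine spectral boundary and, for the Anderson model, in the white noise region at weak disorder. In that region the normalized variance of the Lyapunov exponent behaves as $2/[3\ln(1/\kappa)]$ and not as a power of $\kappa$.
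\end{abstract}

\maketitle

\section{Introduction}

The transmission of a disordered chain varies by orders of magnitude from sample to sample, so a scaling theory of localization has to describe its whole distribution function.\cite{Anderson,LGP} The usual variable is the finite size Lyapunov exponent (LE) $\tilde\gamma$, with mean $1/l_{loc}$ and variance $\sigma^2$. At weak disorder and generic energies inside a band, single parameter scaling (SPS) holds, and $\tau=\sigma^2Ll_{loc}$ equals one.

SPS fails for the fluctuation states that disorder creates outside the bands. Deych, Lisyansky and Altshuler\cite{DLA} associated this failure with the length $l_s=1/\sin\pi N$, where $N$ is the fraction of the states of the band that lie between the given energy and the genuine spectral boundary. From simulations of the Anderson model and of a superlattice, Deych, Erementchouk, Lisyansky, Yamilov and Cao\cite{DEL,DELYC} concluded that the second and third moments of LE scale with $\kappa=l_{loc}/l_s$. They fitted $\tau=C\kappa^\alpha+\tau_{lim}$ at small $\kappa$. They also reported deviations from the central limit theorem for $l_{loc}\ll L\ll l_s$, which disappeared at very large $l_s$.

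Analytical work on this question has mostly concerned the limit $L\to\infty$ at fixed energy. The first cumulants of LE are known for the white noise potential,\cite{ST} and the variance has been treated by rigorous perturbation theory.\cite{DSB} Texier\cite{Texier} obtained the variance for any L\'evy noise and gave a counterexample to the SPS criterion based on $l_s$. The decay rate of $\av{T}$ was studied in Ref.~\onlinecite{MMP}. The local limit theorem of Bougerol,\cite{Bougerol} recently made quantitative by Kogler,\cite{Kogler} gives the law $L^{-3/2}e^{-{\rm const}\cdot L}$ for the probability of high transmission. That law is not uniform as $\kappa\to0$, since outside the spectrum long samples are never transparent. Perturbative theories of disordered barriers\cite{FPY} do not see the exponentially rare fluctuation states.

The role of such states is known from the theory of resonant tunnelling, which began with Lifshits and Kirpichenkov.\cite{LK} The idea that chains of resonances control the mean transmission of a long barrier, and the counting of such chains, belong to that literature.\cite{LGP,Pendry,RR} We are not aware of an asymptotically exact distribution for a dense disordered medium that covers the passage from one resonance to many.

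The objective of this paper is to derive that distribution for the two models of Ref.~\onlinecite{DELYC}, with errors controlled uniformly in $L$. A second length does produce a universal scaling function. It acts on the high-transmission part of the distribution, however, and it is much shorter than $l_s$. We use the transfer operator method of Refs.~\onlinecite{Tutubalin,Bougerol,Texier}. The essential point is that the leading eigenvalue of this operator becomes a Jordan block at the spectral boundary, and that fluctuation states split the block in a universal way.

\section{Models and technical details}

The Anderson model is
\begin{equation}
\psi_{n+1}+\psi_{n-1}+(U_n-E)\psi_n=0,
\end{equation}
with independent $U_n$ uniform on $[-U,U]$. We take $2<E<2+U$. In the superlattice a scalar wave crosses alternating layers with wave numbers $k_1\ne k_2$. The width $d_1$ is fixed, and the widths $d_2$ are independent and uniform on an interval.

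We call one site, or one pair of layers, a cell. The transfer matrix of a cell depends on one uniform variable $\theta\in[\theta_{min},\theta_{max}]$. For the two models it is
\begin{equation}\label{cells}
\begin{pmatrix}E-\theta&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}e^{\rho}&0\\0&e^{-\rho}\end{pmatrix}
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
The second form follows in the basis $(\psi,\psi'/k_2)$ from the singular value decomposition of the fixed layer and a rotation of the axes. Matrices that differ by a sign are identified.

A matrix sends the vector $(1,x)$ to $G(x)\,(1,f(x))$. Put $\theta_*=E-2$, $x_*=1$ in the first model, and $\cos\theta_*=1/\cosh\rho$, $x_*=e^{-\rho}$ in the second. The genuine spectral boundary corresponds to $\theta_{max}=\theta_*$. For the superlattice we assume that the gap is not closed, $\theta_{min}>-\theta_*$; the opposite edge is a mirror image. Direct substitution shows that, at the boundary, every cell maps the arc $J=[-x_*,x_*]$ into itself. On this arc $\partial f/\partial\theta>0$, and $G>1$ for $\theta<\theta_*$. The matrix with $\theta=\theta_*$ is parabolic with fixed point $x_*$. Inside the tail we write the trace at $\theta_{max}$ as $2\cos q$, so that $\theta_{max}-\theta_*$ is of order $q^2$.

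We consider two ways of making $\kappa$ small.

\emph{Limit I} (both models): the disorder is fixed and $q\to0$.

\emph{Limit II} (Anderson model): $E=2\cosh k$, $U\to0$, and
\begin{equation}\label{g}
g\ln(1/U)\to0,\qquad g=U^2/(3k\sinh^2k).
\end{equation}

We group the cells into steps of $n_0$ cells, where $n_0$ is a large constant in limit I and $n_0=\lceil1/k\rceil$ in limit II. All lengths are counted in steps, which makes $l_{loc}$ of order one. Let $\mu$ be the distribution of the matrix $M$ of a step, and let ${\bf M}_L=M_L\cdots M_1$. For a unit vector $u$,
\begin{equation}
\tilde\gamma=L^{-1}\ln\norm{{\bf M}_Lu},\qquad y=\ln\norm{{\bf M}_L},\qquad T=1/\cosh^2y .
\end{equation}
The Euclidean norm here is the one conserved in the ideal leads. Changing the leads changes the basis and affects only constants. In limit II the wave number in the leads is taken to be of order $k$.

We put $S=2$ in limit I and $S=1/U$ in limit II. The letters $b,c,C$ denote positive constants that may change from line to line. They depend neither on $L$ nor on how far the limit has been taken. We write $X\lesssim Y$ for $|X|\le S^bY$, and $X\asymp Y$ for $c\le X/Y\le C$. In limit I every factor $S^b$ is simply a constant. All statements hold sufficiently far along the limit.

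The form of the distribution will follow from three properties of $\mu$ and of a reference distribution $\mu_0$, both compactly supported.
\begin{itemize}
\item[(H1)] Under both distributions $M=M'M''$ with independent factors, where $\norm{M''}\le C$ and $M''$ has a density on the group whose derivatives up to fourth order are $\lesssim1$.
\item[(H2)] All matrices of $\mu_0$ map an arc $J$ of directions into itself. Either $\mu_0$ is fixed, or it is supported in a small fixed neighborhood of ${\rm diag}(e,e^{-1})$ and $J=[-1,1]$.
\item[(H3)] The distance $\epsilon=\int\norm{M}^2|d\mu-d\mu_0|$ satisfies $\epsilon S^b\to0$ for every $b$.
\end{itemize}

To verify (H1), consider three cells. The Jacobian of their product with respect to the invariant measure is proportional to $E-\theta_2$ in the first model and to $\sin2\theta_2$ in the second. Split the density of $(\theta_1,\theta_2,\theta_3)$ into smooth pieces, the $j$th lying at relative distance about $2^{-j}$ from the faces of the cube and the zeros of the Jacobian. Its image on the group has mass at most $C2^{-j}$ and $C^4$ norm at most $(2^jS)^b$. In a convolution of $n$ such images, put all derivatives on the factor with the smallest $j$. The sum over $j_1,\dots,j_n$ converges when $n>b+1$. A fixed number of cells therefore has the required density.

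In limit I we take $M'=1$ and let $\mu_0$ be the distribution at the spectral boundary. Then (H2) holds, and (H3) follows because the densities are uniformly smooth and converge weakly. Limit II is checked in Sec.~\ref{white}.

\emph{Transfer operator.} On functions of the direction $u$, with the uniform probability measure, define
\begin{equation}
(Q_pF)(u)=\av{\norm{Mu}^{p-1}F(Mu/\norm{Mu})},
\end{equation}
and let $Q_p^0$ be the same average over $\mu_0$. The map of directions has derivative $\norm{Mu}^{-2}$. Hence the operator of a single matrix has $L^2$ norm at most $\norm{M}^{|{\rm Re}\,p|}$, and its transpose is the operator of $M^{-1}$ with parameter $-p$. Laplace's integral for the Legendre function gives
\begin{equation}\label{Z}
Z_L(p)\equiv(1,Q_p^L1)=\av{\Phi_p(y)},\qquad \Phi_p(y)=P_{(p-1)/2}(\cosh2y).
\end{equation}
Thus $Z_L$ is even in $p$. With $K$ the complete elliptic integral as a function of the modulus,
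\begin{equation}\label{Phi0}
\Phi_0(y)=\frac{2K(\tanh y)}{\pi\cosh y}\asymp(1+y)e^{-y}.
\end{equation}

For a matrix with a smooth density the kernel of the averaged operator is $\int {\sf m}(u,u',t)e^{(p-1)t}dt$. Here ${\sf m}$ is the equally smooth joint density of the direction $u'$ and the logarithmic length $t$ of $Mu$. By (H1), for $|p|\le2$ and real $\nu$,
\begin{equation}\label{smooth}
\norm{Q_p}_{L^2\to C^1}\lesssim1,\qquad \norm{Q_{i\nu}}\lesssim(1+|\nu|)^{-4},
\end{equation}
and the same holds for $Q^0$.

\emph{Reference problem.} By (H2), $Q^0_p$ defines an operator $Q_{p,J}$ on $L^2(J)$. We claim that for real $|p|\le2$ it has a simple eigenvalue $\lambda(p)>0$, with projector $\Pi$, such that
\begin{gather}
\norm{Q_{p,J}^n-\lambda^n\Pi}\lesssim\lambda^ne^{-cn},\qquad
\av{e^{(p-1)y}}_0\asymp\lambda^L,\label{gap}\\
\norm{Q_{p+i\nu,J}^n}\lesssim\lambda^n\exp[-nS^{-b}\min(\nu^2,1)],\label{aper}\\
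(\ln\lambda)'\ge c.\label{slope}
\end{gather}

Choose the coordinate so that $J=[-1,1]$. The operator becomes $F\mapsto\av{G^{p-1}F\circ f}_0$. If $\mu_0$ is fixed, let it act on the disc algebra, the functions analytic in $|x|<1$ and continuous up to the boundary. Almost every $f$ maps the closed disc into the open one, so the operator is compact. A nonzero $F\ge0$ on $J$ has only isolated interior zeros, and $f(x)$ has no atoms, so the image of $F$ is strictly positive on $J$. By the Krein--Rutman theorem,\cite{Deimling} a compact strongly positive operator has a simple dominant eigenvalue with a positive eigenfunction $F_p$. The operator is also compact on $L^2(J)$. Its nonzero eigenvalues and multiplicities there are the same, because the spectral projectors have finite rank and agree on a dense subspace.

In the other case of (H2) we have $G\ge2$, $|f'|\le1/4$ and $|G'/G|\le1/12$. The cone $|F'|\le F$ is then mapped into the cone $|F'|\le F/2$, which has finite projective diameter in it. Birkhoff's contraction theorem\cite{Birkhoff} gives exponential convergence on $C^1$ with constants independent of $\mu_0$, and Eq.~(\ref{smooth}) extends this to $L^2$.

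In both cases $F_p\asymp1$. In the basis of the endpoints of $J$ the matrices have nonnegative entries, so $\norm{{\bf M}_Lu}\asymp\norm{{\bf M}_L}$ at the midpoint $u$. This proves Eq.~(\ref{gap}).

For each $u$ the smooth probability density ${\sf m}$ exceeds $c$ on a square of side $S^{-b}$. The oscillation of $e^{i\nu t}$ on this square shows that $|F|\le F_p$ implies $|Q_{p+i\nu,J}F|\le[1-S^{-b}\min(\nu^2,1)]\lambda F_p$. This proves Eq.~(\ref{aper}).

For fixed $\mu_0$, the function $\ln\lambda$ is analytic, convex and nondecreasing on the whole real line, and it is not constant by Eq.~(\ref{aper}). Its slope is therefore positive. In the other case Eq.~(\ref{slope}) follows from $G\ge2$.

The inverse matrices preserve the complementary arc $J^c$. The same statements hold for them, with the same $\lambda$, because $\norm{{\bf M}_L^{-1}}=\norm{{\bf M}_L}$. On $L^2(J)\oplus L^2(J^c)$ the operator $Q_p^0$ is thus block triangular, and its diagonal blocks have leading eigenvalues
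\begin{equation}\label{two}
\lambda(p)\quad\mbox{and}\quad\lambda(-p).
\end{equation}
Equations (\ref{gap}) and (\ref{aper}) bound the resolvents of the blocks, and hence of $Q_p^0$, by powers of $S$ on the contours used below. Since $\norm{Q_{p'}-Q_p^0}\le C(\epsilon+|p'-p|)$, these bounds survive the replacement of $\mu_0$ by $\mu$ and a change of $p$ by $S^{-b}$. The replacement changes the corresponding spectral projectors by $\lesssim\epsilon$. We refer to this as stability.

\section{Scaling description of the distribution function}

We first state the three results.

(A) \emph{The core.} There are numbers $\gamma_n$, with $\gamma_1=1/l_{loc}\asymp1$ and $\gamma_2\ge S^{-b}$, such that for $L\ge S^b$ the cumulants of LE are
\begin{equation}\label{core}
\langle\!\langle\tilde\gamma^n\rangle\!\rangle=L^{1-n}\left[\gamma_n+O(S^b/L)\right],
\end{equation}
where $b$ may depend on $n$. The distribution of the standardized LE becomes Gaussian as $L/S^b\to\infty$. The same holds for $-(\ln T)/2L$.

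(B) \emph{The high-transmission part.} There are numbers $\beta\asymp1$, $v\asymp1$, ${\cal A}\ge c$ and a length $\ell$ with $\ell^{-2}\lesssim\epsilon$, all independent of $L$, with the following property. Suppose that $\ell<\infty$, and fix $\eta>0$. For all $L\ge S^b\ln\ell$ and $0<y\le(1-\eta)vL$, the probability density of $y$ is
\begin{equation}\label{main}
P_L(y)=\frac{\cal A}{\ell^2}\,e^{-\beta L}\sinh y\,K(\tanh y)\,\frac{I_1(z)}{z}\left[1+O({\cal E}e^{\cal E})\right],
\end{equation}
where $I_1$ is the modified Bessel function and
\begin{equation}\label{z}
z=\frac1\ell\sqrt{L^2-\frac{y^2}{v^2}},\qquad
{\cal E}=S^b\left(\frac1\ell+\frac{y^2}{L\ell^2}\right).
\end{equation}
For every fixed $s>1/2$, uniformly in $L\ge S^b\ln\ell$,
\begin{equation}\label{moments}
\av{T^s}=\frac{\pi{\cal A}}{4\ell^2}\,\frac{\Gamma(s-\frac12)^2}{\Gamma(s)^2}\,
e^{-\beta L}\,\frac{I_1(L/\ell)}{L/\ell}\left[1+O(S^b/\ell)\right].
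\end{equation}

(C) \emph{The crossover length.} In limit I put ${\cal R}=(2\pi/q)\ln(1/q)$. In limit II assume also that $k^2/U\to0$, and put ${\cal R}=8/(3g)$. Then $\ln(1/\kappa)$ and $2\ln\ell$ both equal $[1+o(1)]{\cal R}$, so that
\begin{equation}\label{ell}
\ell=l_{loc}\,\kappa^{-1/2+o(1)}.
\end{equation}

Results (A) and (B) use only (H1)--(H3), so they hold for every model with these properties. In the setting of (C), $S^b=\kappa^{-o(1)}$. All the formulas then apply from lengths shorter than any power of $1/\kappa$ up to $L=\infty$. Neither the cumulants of LE nor the moments (\ref{moments}) have a crossover at $L\sim l_s$. The mean transmission is a pure exponential for $L\ll\ell$, and it takes Bougerol's form $L^{-3/2}e^{-(\beta-1/\ell)L}$ only for $L\gg\ell$.

\emph{Derivation of (A).} At $p=1$ the eigenvalues (\ref{two}) are $1$ and $\lambda(-1)\le e^{-c}$. Stability and Eq.~(\ref{smooth}) give, for complex $|p-1|\le S^{-b}$,
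\begin{equation}\label{gen}
\av{e^{(p-1)L\tilde\gamma}}=(Q_p^L1)(u)=e^{L\Lambda(p)}\left[D(p,u)+O(S^be^{-cL})\right].
\end{equation}
Here $\Lambda$ and $D$ are analytic, $D\lesssim1$, $D(1,u)=1$ and $\Lambda-\ln\lambda\lesssim\epsilon$. On a smaller disc, still of radius $S^{-b}$, the bracket differs from one by less than $1/2$. Cauchy's estimate for its logarithm gives Eq.~(\ref{core}) with
\begin{equation}\label{gamman}
\gamma_n=\Lambda^{(n)}(1)=(\ln\lambda)^{(n)}(1)+O(S^b\epsilon).
\end{equation}
Equations (\ref{slope}) and (\ref{aper}) give the bounds on $\gamma_1$ and $\gamma_2$. Taking $p-1$ imaginary in Eq.~(\ref{gen}) gives the Gaussian limit.

Near $p=1$ we also have $\Phi_p(y)=D_1(p)\cosh^{p-1}y+O(e^{-y})$, with $D_1$ analytic and $D_1(1)=1$. Moreover $\av{e^{-y}}\le Z_L(0)\lesssim e^{-cL}$ by stability at $p=0$. Averaging Eq.~(\ref{gen}) over $u$ therefore gives the statement about $\ln T$.

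\emph{Derivation of (B).} At $p=0$ the eigenvalues (\ref{two}) coincide. By stability, on a disc $|p|\le r=S^{-b}$ the operator $Q_p$ has an analytic spectral projector $\Pi_p$ of rank two, separated by a gap from the rest of the spectrum. On its range write $\ln Q_p=a(p)+X_p$, with $X_p$ traceless, so that $X_p^2=d(p)$ is a scalar. With $\beta=-a(0)$,
\begin{equation}\label{twolevel}
Z_L(p)=e^{La}\left[A\cosh(L\sqrt d)+B\,\frac{\sinh(L\sqrt d)}{\sqrt d}\right]+O(S^be^{-\beta L-cL}),
\end{equation}
where $A=(1,\Pi_p1)$ and $B=(1,X_p\Pi_p1)$. The functions $a,d,A,B$ are analytic and $\lesssim1$. They differ by $\lesssim\epsilon$ from their reference values, and the reference value of $d$ is $\frac14[\ln\lambda(p)-\ln\lambda(-p)]^2$.

We first show that $B(0)\ge c$. For small $c$,
\[
\av{e^{-y};\,y\le cL}_0\le e^{cL}\av{e^{-2y}}_0=o(\lambda(0)^L)
\]
by Eqs.~(\ref{gap}) and (\ref{slope}). By Eq.~(\ref{Phi0}) the reference value of $Z_L(0)$ is then at least $cL\lambda(0)^L$ for large $L$. Comparison with Eq.~(\ref{twolevel}) at $d=0$ proves the claim. In particular, the reference operator has a Jordan block.

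Reduce $r$ so that $|A\sqrt d|<|B|$. Both exponentials in Eq.~(\ref{twolevel}) then have nonzero amplitudes. Since $Z_L$ is even for every $L$, the functions $a,d,A,B$ are even. By Rouch\'e's theorem,
\begin{equation}\label{d}
d(p)=(p^2+\delta^2)\,w(p)^2,\qquad \delta^2\lesssim\epsilon,
\end{equation}
where $\delta^2$ is real, $w$ is even, and $v=w(0)=(\ln\lambda)'(0)+O(S^b\epsilon)$. The operator $Q_0$ is compact and preserves positivity, so its spectral radius is an eigenvalue. Hence $\delta^2\ge0$, and we define $\ell=1/(v\delta)$. The two leading eigenvalues of $Q_0$ are $e^{-\beta\pm1/\ell}$, and
\begin{equation}\label{power}
\norm{Q_0^n}\lesssim(1+n)\,e^{-\beta n+n/\ell}.
\end{equation}

Next we invert Eq.~(\ref{Z}). The even function
\begin{equation}\label{h}
h(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-pt}Z_L(p)\,dp
\end{equation}
is $e^{-t}$ times the density of $t=\ln\norm{{\bf M}_Lu}$ for a uniformly distributed $u$. At given $y$ we have $e^{2t}=\cosh2y+\sinh2y\cos\varphi$ with uniform $\varphi$. This gives an Abel equation, which we write with its solution:
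\begin{equation}\label{abel}
h(t)=\frac{\sqrt2}{\pi}\int_{|t|}^\infty\frac{P_L(y)\,dy}{\sqrt{\cosh2y-\cosh2t}},\qquad
P_L(y)=\int_y^\infty\frac{-\sqrt2\sinh2y\;h'(t)\,dt}{\sqrt{\cosh2t-\cosh2y}}.
\end{equation}

Let $|t|\le(1-\eta/2)vL$. Equations (\ref{smooth}), (\ref{aper}) and stability give
\begin{equation}\label{far}
Z_L(i\nu)\lesssim(1+|\nu|)^{-4}e^{-\beta L-L/S^b},\qquad|\nu|\ge r/2 .
\end{equation}
On the rest of the line in Eq.~(\ref{h}) we use the main term of Eq.~(\ref{twolevel}). We move this segment to the right half of the boundary of the square with corners $(\pm1\pm i)r/2$. Let $\omega=\sqrt{p^2+\delta^2}$, with the cut $[-i\delta,i\delta]$ and $\omega\simeq p$ far from it. The main term equals $[{\cal F}(\omega)-{\cal F}(-\omega)]/\omega$, where
\[
{\cal F}(\omega)=\tfrac12(B/w+A\omega)\,e^{L(a+w\omega)}
\]
and the coefficients are functions of $p^2=\omega^2-\delta^2$.

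Complete the integral of ${\cal F}(\omega)$ to the whole boundary of the square. Two integrals are left over: that of ${\cal F}(\omega)$ on the left half, and that of ${\cal F}(-\omega)$ on the right half. They are exchanged by $(p,t)\to(-p,-t)$, so it suffices to bound the first. Its exponent is $L\ln\lambda(p)-pt+O(LS^b\epsilon)$. For small $r$, the real part of $L\ln\lambda(p)-pt$ increases with ${\rm Re}\,p$ at a rate of at least $cL$. On the imaginary axis it is bounded by Eq.~(\ref{aper}). The real part of the exponent is therefore below $-\beta L-L/S^b$ on the left half. We obtain
\begin{equation}\label{loop}
h(t)=\frac1{2\pi i}\oint e^{-pt}{\cal F}(\omega)\frac{dp}{\omega}+h_1(t),\qquad
h_1''\lesssim e^{-\beta L-L/S^b}.
\end{equation}
Collapsing the contour onto the cut shows that the integral is even in $t$. Hence $h_1'(0)=0$, and $|h_1'(t)|\le\delta^3|t|e^{-\beta L}$ when $L\ge S^b\ln\ell$.

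To evaluate the integral for $t>0$, put $p=\delta\sinh(\zeta+i\varphi)$ and $\omega=\delta\cosh(\zeta+i\varphi)$, with $0\le\zeta\le C$. Since the coefficients are even,
\[
{\cal F}=c_0e^{-\beta L+vL\omega}(1+\varrho),\qquad c_0=\frac{B(0)}{2v},\qquad
\varrho\lesssim(\delta+L|p|^2)e^{S^bL|p|^2}.
\]
The contribution of the integral to $-h'(t)$ is
\begin{equation}\label{phiint}
c_0e^{-\beta L}\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,p\,e^{vL\omega-pt}(1+\varrho).
\end{equation}
Choose $\tanh\zeta=t/(vL)$. The exponent becomes $z\cos\varphi$, with $z=\delta\sqrt{v^2L^2-t^2}$. Without $\varrho$ the integral is $\delta\sinh\zeta\,I_1(z)=\delta^2tI_1(z)/z$.

To bound the term with $\varrho$, put $z_0=L/\ell=z\cosh\zeta$ and note that
\[
|p|^2=\delta^2(\sinh^2\zeta+\sin^2\varphi),\qquad
L|p|^2\le C(\delta^2t^2/L+\delta z\sin^2\varphi).
\]
If $z_0-z>1$, then $z\ge c$ and $z\sinh^2\zeta>1$. With ${\cal E}$ evaluated at $y=t$, the term is at most
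\[
\delta\sinh\zeta\;{\cal E}e^{\cal E}\int(1+z\sin^2\varphi)^2e^{z\cos\varphi+S^b\delta z\sin^2\varphi}d\varphi
\le C\delta\sinh\zeta\;{\cal E}e^{\cal E}I_1(z),
\]
because $S^b\delta\to0$. If $z_0-z\le1$, we evaluate this term on the contour $\zeta=0$. There $\varrho$ is even in $\varphi$, and the even part of $pe^{-pt}$ is at most $\delta^2t\sin^2\varphi$ in modulus. The term is then at most
\[
S^b\delta^3t\int\sin^2\varphi\,(1+z_0\sin^2\varphi)e^{z_0\cos\varphi+S^b\delta z_0\sin^2\varphi}d\varphi
\lesssim\delta^3t\,\frac{I_1(z_0)}{z_0}\lesssim\delta^3t\,\frac{I_1(z)}{z}.
\]
In both cases
\begin{equation}\label{hprime}
-h'(t)=c_0\delta^2e^{-\beta L}\,t\,\frac{I_1(z)}{z}\left[1+O({\cal E}e^{\cal E})\right].
\end{equation}

We substitute this in Eq.~(\ref{abel}). For $t>(1-\eta/2)vL$, Eqs.~(\ref{power}) and (\ref{far}) give $h'\lesssim Le^{-\beta L+L/\ell}$. That range has relative weight $\lesssim\delta^{-2}Le^{L/\ell-\eta vL/2}\lesssim\delta$. In the remaining range, the $t$ derivatives of $\ln[I_1(z)/z]$ and of ${\cal E}$ are $\lesssim\delta$. Under the weight $t/\sqrt{\cosh2t-\cosh2y}$ the mean of $e^{(t-y)/2}$ is bounded uniformly in $y$. We may therefore set $t=y$ in $z$ and ${\cal E}$, at a relative cost $\lesssim\delta$. Mehler's integral for $P_{-1/2}$,
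\[
\sqrt2\sinh2y\int_y^\infty\frac{t\,dt}{\sqrt{\cosh2t-\cosh2y}}=\pi\sinh y\,K(\tanh y),
\]
now gives Eq.~(\ref{main}), with ${\cal A}=\pi c_0/v^2$.

For the moments we use
\[
\int_0^\infty\frac{\sinh y\,K(\tanh y)}{\cosh^{2s}y}\,dy=\frac\pi4\,\frac{\Gamma(s-\frac12)^2}{\Gamma(s)^2}.
\]
The integrand decays exponentially for $s>1/2$, so by the same argument we may set $y=0$ in $z$ and ${\cal E}$. The range $y>vL/2$ contributes at most $Ce^{-(s-1/2)vL}Z_L(0)$, which is negligible by Eq.~(\ref{power}). This proves Eq.~(\ref{moments}).

\emph{Derivation of (C).} Follow the angle $\phi$ of the state vector on the real line, a full turn being $\pi$. Each cell acts as an increasing map. One direction can be passed only forward: it is $x=-x_*$ in limit I and the node $\psi=0$ in limit II. By the oscillation theorem,\cite{LGP} $N$ is the mean number of turns per cell. Thus $\kappa$ is of the order of the mean number of turns per step.

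Given an interval $[x_-,x_+]$ of directions, call a run of cells a \emph{crossing} if the orbit started at $x_-$ stays in the interval until it leaves through $x_+$ at the last cell. Whenever an orbit passes from below $x_-$ to above $x_+$, a crossing occurs. This follows by comparing it with the orbit that is reset to $x_-$ each time it falls below that point.

Let ${\cal C}_j$ be the event that a crossing begins in step $1$ and ends in step $j$. For every small $\eta>0$ we shall choose the interval so that, for any fixed $C_1$, the following hold.
\begin{itemize}
\item[(i)] $\sum_je^{C_1j}\Pr({\cal C}_j)\le e^{-(1-O(\eta)){\cal R}}$.
\item[(ii)] The probability that $y\le1$ and that $L$ steps contain no crossing is at most $Ce^{-C_1L}$.
\item[(iii)] For some $m=o({\cal R})$ there is a convex set $\Omega$ of the cell parameters of $m$ steps on which all partial products have norm at most $e^{Cm}$. For each initial angle there is a $\phi_*$ such that both $\Omega\cap\{\phi_m\le\phi_*\}$ and $\Omega\cap\{\phi_m\ge\phi_*+\pi\}$ have probability at least $e^{-(1+O(\eta)){\cal R}}$.
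\end{itemize}
We first show that these properties imply (C). Note that $\ln S=o({\cal R})$. Every turn requires a crossing, while the second event in (iii) contains a passage through the one-way direction. Hence $\ln(1/\kappa)=[1+O(\eta)]{\cal R}$.

For an upper bound on $\ell$ we use the following isoperimetric inequality.\cite{LS} If a convex body of diameter $D$ is divided into three parts, the first two a distance $\Delta$ apart, then their volumes satisfy $V_3\ge(\Delta/D)\min(V_1,V_2)$. Rescale the parameters to the unit cube, so that $D\le\sqrt{mn_0}$. On $\Omega$ the angle $\phi_m$ has Lipschitz constant $\lesssim e^{Cm}$. Applying the inequality to its level sets shows that its density, restricted to $\Omega$, is at least $e^{-(1+O(\eta)){\cal R}}$ on $(\phi_*,\phi_*+\pi)$. Since $\norm{{\bf M}_mu}^{-1}\ge e^{-Cm}$ on $\Omega$, the kernel of $Q_0^m$ is everywhere at least
\[
\chi=e^{-(1+O(\eta)){\cal R}}.
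\]

Let $V=(e^{\beta-1/\ell}Q_0)^m$, and let $\tilde V$ be obtained by subtracting $\chi$ from its kernel. The nonnegative numbers $\alpha_n=\chi(1,V^{n-1}1)$ and $\tilde\alpha_n=\chi(1,\tilde V^{n-1}1)$, with $\alpha_0=1$, obey the renewal equation
\[
\alpha_n=\sum_{j=1}^n\tilde\alpha_j\alpha_{n-j}.
\]
By Eqs.~(\ref{twolevel}) and (\ref{power}), $\alpha_n\lesssim\chi mn$ and $\alpha_n\to\alpha_\infty\ge c\chi\ell$. The generating function $\sum\alpha_ns^n=(1-\sum\tilde\alpha_ns^n)^{-1}$ then shows that $\tilde\alpha_n$ is a probability distribution with mean $1/\alpha_\infty$. In particular $\ell$ is finite. Markov's inequality and $\tilde\alpha_n\le\alpha_n$ give
\begin{equation}\label{upper}
\frac12\le\sum_{1\le n\le2/\alpha_\infty}\alpha_n\lesssim\frac{m}{\chi\ell^2}.
\end{equation}

For a lower bound on $\ell$ take $L=\lceil S^b\ln\ell\rceil$, which is less than $\ell$. By Eq.~(\ref{main}), $\Pr(y\le1)\ge c\ell^{-2}e^{-\beta L}$. By (ii) with $C_1\ge\beta+3$, samples without a crossing make a negligible part of this. For the others, bound the indicator of $y\le1$ by $C\Phi_0(y)$, and sum over the position and the length $j$ of a crossing. At $p=0$ the operator of each matrix is unitary, so the steps containing the crossing contribute an operator of norm at most $\Pr({\cal C}_j)$. Equation (\ref{power}) bounds the steps on either side. Therefore
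\begin{equation}\label{lower}
\ell^{-2}\lesssim L^3\sum_je^{\beta j}\Pr({\cal C}_j)\lesssim(\ln\ell)^3e^{-(1-O(\eta)){\cal R}}.
\end{equation}
Since $\eta$ is arbitrary, Eqs.~(\ref{upper}) and (\ref{lower}) prove (C).

It remains to check (i)--(iii), which we do here for limit I. The map with $\theta=\theta_{max}$ has fixed points $x_c\pm ix_i$, where $x_c\to x_*$ and $x_i\asymp q$. In the coordinate $x=x_c+x_i\tan\vartheta$ it is the shift $\vartheta\to\vartheta+q$. Choose the interval $|\vartheta|\le\pi/2-\eta$. In it no cell increases $\vartheta$ by more than $q$. A cell with $\theta\le\theta_{max}-Cq^2$ decreases $\vartheta$ by at least $q$, if $C$ is large enough for the given $\eta$. A crossing of $n$ cells therefore has $n\ge n_1=(\pi-2\eta)/q$, and at least $(n+n_1)/2$ of its cells have $\theta>\theta_{max}-Cq^2$. Its probability is at most $2^n(Cq^2)^{(n+n_1)/2}$. Summation over $n$ gives (i).

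Without a crossing, the orbit of $x=0$ stays in $[-x_*,x_+]$, and $x_+\to x_*$. Because $G>1$ on $J$ for $\theta<\theta_*$, we have $\av{\max_xG^{-s}}\le e^{-C_1}$ on this interval for a large fixed $s$. Markov's inequality for the product of the factors $G$ gives (ii).

For (iii) let $\Omega$ be the whole cube, and fix $\theta_1\in(\theta_{min},\theta_*)$. The direction $x_*$ lies between the attracting and repelling fixed points of the map with $\theta=\theta_1$. Choose $\phi_*$ between the attracting point and $x_*$, and $\bar\phi$ between $x_*$ and the repelling point. Represent the initial angle in $[\bar\phi-\pi,\bar\phi)$, and use $(1+\eta)\pi/q+C$ cells.

If all $\theta\le\theta_1$, which has probability at least $e^{-C/q}$, the orbit ends below $\phi_*$. Suppose instead that all $\theta$ lie in the top fraction $\eta$ of $[\theta_*,\theta_{max}]$. By comparison with the parabolic map, the orbit is above $\phi_*$ after a bounded number of cells. By comparison with an elliptic map of angle $q\sqrt{1-\eta}\,[1+o(1)]$, it gains a full turn in the remaining cells. This event has probability at least $(c\eta q^2)^{(1+\eta)\pi/q+C}$, which proves (iii).

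\section{Comparison with the Gaussian white noise model}\label{white}

We now turn to limit II. Write $\psi_n=\psi^++\psi^-$ and $\psi_{n-1}=e^{-k}\psi^++e^k\psi^-$. In the basis $(\psi^+,\psi^-)$ a cell has the matrix
\begin{equation}
\begin{pmatrix}e^k&0\\0&e^{-k}\end{pmatrix}e^{\xi_n{\sf N}},\qquad
{\sf N}=\frac12\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\qquad \xi_n=\frac{U_n}{\sinh k}.
\end{equation}
Let a cell last a time $k$, and let $W$ be the step function with jumps $\xi_n$. Its variance per unit time is $g$, and $\xi_n^2\le3gk$. The variable $X=(\psi^--\psi^+)/(\psi^-+\psi^+)$ obeys exactly
\begin{equation}\label{riccati}
\dot X=X^2-1+\dot W.
\end{equation}
This is the Riccati equation of the white noise model, with a random walk in place of Brownian motion. The matrix $e^{-W{\sf N}}{\bf M}$ solves a linear equation with coefficient $e^{-W{\sf N}}{\rm diag}(1,-1)e^{W{\sf N}}$. On bounded time intervals ${\bf M}$ therefore depends analytically on $W$ in the uniform norm.

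Take for $M''$ the fixed number of initial cells required for smoothness. The change of basis has condition number $O(1/k)\lesssim1$, so (H1) holds. Define $\mu_0$ by requiring the partial sums of the remaining $\xi_n$ in the step to stay below a small constant in modulus. This gives (H2). By Hoeffding's maximal inequality the requirement fails with probability at most $2e^{-c/g}$. Each cell multiplies the mean fourth power of the length of a vector by at most $1+Ck$, so $\langle\norm{M}^4\rangle\le C$. The Cauchy--Schwarz inequality gives $\epsilon\le Ce^{-c/g}$, and (H3) follows from Eq.~(\ref{g}). Thus (A) and (B) hold throughout limit II.

To prove (i), choose the interval $|X|\le1-\eta$, and let ${\cal U}=2(X-X^3/3)$. In this interval one cell changes ${\cal U}$ by ${\cal U}'\xi-k{\cal U}'^2/2+o(k)$. A centered uniform variable satisfies $\av{e^{s\xi}}\le e^{s^2\av{\xi^2}/2}$, so
\[
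\ln\av{e^{(1-\eta)\Delta{\cal U}/g}}\le\frac kg\left[-\tfrac12\eta(1-\eta){\cal U}'^2+o(1)\right]\le-\frac{ck}{g}.
\]
Since ${\cal U}(1)-{\cal U}(-1)=8/3$, a crossing of $n$ given cells has probability at most $\exp[-(1-O(\eta)){\cal R}-cnk/g]$. Summing over $n$ and over the $n_0$ starting cells gives (i).

Without a crossing, the orbit of $X=-1$ stays below $1-\eta$. Each cell multiplies $\psi^+$ by $e^k[1-\xi/(1-X)]$. For any fixed $s>0$, the conditional mean of the power $-s$ of this factor is at most $e^{-sk}(1+Cgk)\le e^{-sk/2}$. This gives (ii).

For (iii) we use $k^2/U\to0$. Together with $g\to0$, this places $W$ in the range of moderate deviations. By Mogul'skii's theorem,\cite{Mogulskii} $W$ then stays in a given uniform neighborhood of a piecewise smooth path $W_*$ with probability at least $\exp\{-[\frac12\int\dot W_*^2+o(1)]/g\}$. Let $\phi_*$ and $\bar\phi$ correspond to $X=-1-\eta$ and $X=1+\eta$, and take $m$ to be a large multiple of $\ln(1/\eta)$. By monotonicity it suffices to steer the two extreme initial angles, $\bar\phi$ and $\bar\phi-\pi$.

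The choice $\dot W_*=-3\eta$ takes $\bar\phi$ below $\phi_*$, with $\frac12\int\dot W_*^2=O(\eta)$. From $\bar\phi-\pi$, let the free flow run through infinity to $X=-1-\eta$. Then apply $\dot W_*=2(1-X^2)+3\eta$ until $X=1+\eta$, and let the free flow continue beyond $\phi_*+\pi$. For this path
\[
\frac12\int\dot W_*^2=\frac12\int_{-1-\eta}^{1+\eta}\frac{[2(1-X^2)+3\eta]^2}{1-X^2+3\eta}\,dX=\frac83+O(\eta).
\]
Neighborhoods of both paths lie in a convex set $\Omega=\{\max|W|\le C\}$. This proves (iii) and completes the derivation of (C). The two values of ${\cal R}$ agree with the known Lifshits and white noise tails of the density of states.\cite{LGP,LN,Halperin}

Finally we compute $\tau$. Let $\bar M={\rm diag}(e^{kn_0},e^{-kn_0})$, which is the mean of $M$ under $\mu$. Under $\mu_0$ the difference $M-\bar M$ has mean $O(\epsilon)$ and mean square $O(g)$. On the disc algebra, $Q_{p,J}$ thus differs by $O(g)$ from the operator of $\bar M$. The latter has a simple leading eigenvalue, with eigenfunction $1$ and dual eigenvector $F\mapsto F(0)$. First order perturbation theory gives
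\[
\lambda(p)=\av{M_{11}^{p-1}}_0+O(g^2),
\]
uniformly for bounded complex $p$. Also $\ln M_{11}=kn_0-\frac12\sum_n\xi_n+O(\max W^2)$. By Eq.~(\ref{gamman}), $\gamma_1\to1$ and $\gamma_2\simeq g/4$. Likewise $v\to1$, so that the range of Eq.~(\ref{main}) extends to any fixed fraction of the typical value of $y$.

The value $\tau\simeq g/4$ is the one given by ordinary perturbation theory,\cite{DEL,FPY} which the fluctuation states therefore do not spoil. Combining it with (C), we find
\begin{equation}\label{tau}
\tau=\frac{2+o(1)}{3\ln(1/\kappa)}\qquad\mbox{for}\qquad
\left[U^2\ln(1/U)\right]^{2/3}\ll E-2\ll U .
\end{equation}
In this window $\tau\gg\tau_{lim}\asymp\sqrt U$. Equation (\ref{tau}) confirms that $\tau$ depends there only on $\kappa$, but it excludes $C\kappa^\alpha+\tau_{lim}$ as the asymptotic form. Its local exponent is $1/\ln(1/\kappa)$, which equals the fitted value\cite{DELYC} $\alpha=0.27$ at $\kappa\approx0.025$. This suggests that the fitted exponent is an effective one.

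\section{Conclusion}

We have derived the distribution of transmission in the fluctuation tails, both in its Gaussian core and in the part that determines the moments of $T$. The core satisfies the central limit theorem on both sides of $L=l_s$. The high-transmission part obeys the universal law (\ref{main}), whose second scaling length is $\ell=l_{loc}\kappa^{-1/2+o(1)}$.

The law has a simple interpretation, which was not used in the proofs. The $n$th term of $2I_1(z)/z=\sum_{n\ge1}(z/2)^{2n-2}/[n!(n-1)!]$ can be read as a chain of $n$ resonances. Each additional resonance brings a factor of roughly $\kappa$ and two free positions, its own and that of a minimum of the wave amplitude. Chains therefore matter once $\kappa(L/l_{loc})^2$ is of order one, although a typical sample of that length contains no fluctuation state beyond the given energy.

Our results are asymptotic in $\kappa$, and they do not address the simulations of Ref.~\onlinecite{DELYC} at moderate values such as $\kappa=0.2$. They require a smooth distribution of the transfer matrix, which excludes dichotomic disorder. The length $\ell$ is defined exactly by the two leading eigenvalues of $Q_0$, but its relation to $l_s$ has been established only to logarithmic accuracy.

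\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B {\bf 22}, 3519 (1980).
\bibitem{LGP} I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, {\it Introduction to the Theory of Disordered Systems} (Wiley, New York, 1988).
\bibitem{DLA} L. I. Deych, A. A. Lisyansky, and B. L. Altshuler, Phys. Rev. Lett. {\bf 84}, 2678 (2000); Phys. Rev. B {\bf 64}, 224202 (2001).
\bibitem{DEL} L. I. Deych, M. V. Erementchouk, and A. A. Lisyansky, Phys. Rev. Lett. {\bf 90}, 126601 (2003).
\bibitem{DELYC} L. I. Deych, M. V. Erementchouk, A. A. Lisyansky, A. Yamilov, and H. Cao, arXiv:cond-mat/0305177.
\bibitem{ST} H. Schomerus and M. Titov, Phys. Rev. E {\bf 66}, 066207 (2002).
\bibitem{DSB} M. Drabkin and H. Schulz-Baldes, arXiv:1502.07845.
\bibitem{Texier} C. Texier, arXiv:1907.08512; arXiv:1910.01989.
\bibitem{MMP} A. V. Marchenko and L. A. Pastur, Theor. Math. Phys. {\bf 68}, 929 (1986); A. V. Marchenko, S. A. Molchanov, and L. A. Pastur, {\it ibid.} {\bf 81}, 1096 (1989).
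\bibitem{Bougerol} P. Bougerol, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 14}, 403 (1981).
\bibitem{Kogler} C. Kogler, arXiv:2211.11128.
\bibitem{FPY} V. Freilikher, M. Pustilnik, and I. Yurkevich, arXiv:cond-mat/9502115; see also J. M. Luck, arXiv:cond-mat/0309341.
\bibitem{LK} I. M. Lifshits and V. Ya. Kirpichenkov, Sov. Phys. JETP {\bf 50}, 499 (1979).
\bibitem{Pendry} J. B. Pendry, J. Phys. C {\bf 20}, 733 (1987); Adv. Phys. {\bf 43}, 461 (1994).
\bibitem{RR} M. E. Raikh and I. M. Ruzin, in {\it Mesoscopic Phenomena in Solids}, edited by B. L. Altshuler, P. A. Lee, and R. A. Webb (Elsevier, Amsterdam, 1991).
\bibitem{Tutubalin} V. N. Tutubalin, Theory Probab. Appl. {\bf 10}, 15 (1965).
\bibitem{Deimling} K. Deimling, {\it Nonlinear Functional Analysis} (Springer, Berlin, 1985), Sec.~19.
\bibitem{Birkhoff} G. Birkhoff, Trans. Am. Math. Soc. {\bf 85}, 219 (1957).
\bibitem{LS} L. Lov\'asz and M. Simonovits, Random Struct. Algorithms {\bf 4}, 359 (1993).
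\bibitem{Mogulskii} A. A. Mogul'skii, Theory Probab. Appl. {\bf 21}, 300 (1976).
\bibitem{LN} J. M. Luck and Th. M. Nieuwenhuizen, J. Stat. Phys. {\bf 52}, 1 (1988).
\bibitem{Halperin} B. I. Halperin, Phys. Rev. {\bf 139}, A104 (1965).
\end{thebibliography}

\end{document}
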